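\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thma}{Theorem}
\renewcommand*{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\svec}{\mathbf{sVect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\gf}{\langle f\rangle}

\title{The Drinfeld Centre Can Be the Smallest Modular Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uger conjectured that a braided fusion category embeds in a modular category whose dimension is larger only by the factor contributed by its M\"uger centre. Drinfeld showed that this can fail. We show that, among weakly group-theoretical categories, it can fail completely. We construct braided fusion categories whose M\"uger centre has polylogarithmic dimension, but which embed in no non-degenerate weakly group-theoretical category smaller than their Drinfeld centre. Any smaller extension at all would have to involve a simple super-modular category with symmetry $\PSL_2(q)$.

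We also show that no polynomial correction to M\"uger's bound holds for weakly group-theoretical extensions when the M\"uger centre is Tannakian.
\end{abstract}

\tableofcontents

\section{Introduction}
By M\"uger's dimension formula \cite{Mu}, if a non-degenerate braided fusion category $\cat{M}$ contains $\cat{B}$, then $\dim\cat{M}/\dim\cat{B}$ is the dimension of the centraliser of $\cat{B}$. This centraliser contains the M\"uger centre $\cat{Z}_2(\cat{B})$. Hence the \emph{index}
$$
\iota(\cat{M},\cat{B})=\frac{\dim\cat{M}}{\dim\cat{B}\cdot\dim\cat{Z}_2(\cat{B})}
$$
is at least $1$. Extensions of index $1$ are called minimal, and M\"uger conjectured that they always exist \cite[Conjecture 5.2]{Mu}. One extension is always available: the Drinfeld centre $\cat{Z}(\cat{B})$, of dimension $(\dim\cat{B})^2$. The two dimensions are far apart when the M\"uger centre is small.

Minimal extensions have been studied extensively. Those of a symmetric fusion category form a group \cite{LKW}. Wasserman's two compatible tensor products on the Drinfeld centre of a symmetric fusion category \cite{Wa1} are the basis of his reduced tensor product \cite{Wa2}, which generalises the group law. Minimal extensions exist when the M\"uger centre is $\svec$ \cite{JFR}. They do not exist in general, as Drinfeld discovered, and the obstructions are cohomological \cite{GV,BB,JFOY}. Further counterexamples are given by Schopieray \cite{Sch}, who points out that one would like to find extensions smaller than the Drinfeld centre in any sense.

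These results decide whether the index can be $1$. They leave open how large it has to be otherwise, and in particular whether M\"uger's conjecture is nearly true. The goal of this paper is to show that it is not. Recall that a fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to an iterated graded extension of $\Vect$. This class is conjectured to contain every fusion category of integer dimension \cite[Question 2]{ENO1}.

\begin{thma}\label{A}
For every prime $q\equiv5\pmod 8$ there is a weakly group-theoretical braided fusion category $\cat{B}_q$ with
$$
\dim\cat{B}_q=2^q\,q(q^2-1),\qquad \cat{Z}_2(\cat{B}_q)\simeq\Rep(\SL_2(q))\boxtimes\svec,
$$
such that every non-degenerate weakly group-theoretical category containing $\cat{B}_q$ has dimension at least $\dim\cat{Z}(\cat{B}_q)$.
\end{thma}

The centre $\cat{Z}(\cat{B}_q)$ is weakly group-theoretical, so the bound is attained. The least index is exactly $2^{q-1}$, while the M\"uger centre has dimension less than $2q^3$. The category $\cat{B}_q$ is built from $q+1$ semions placed on the projective line over $\F_q$.

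Theorem \ref{A} follows from a statement about arbitrary extensions. A \emph{section} of a braided fusion category is a category obtained from it by repeatedly passing to fusion subcategories and de-equivariantising by Tannakian subcategories of the M\"uger centre.

\begin{thma}\label{B}
Let $\cat{M}$ be any non-degenerate braided fusion category containing $\cat{B}_q$, with $\dim\cat{M}<\dim\cat{Z}(\cat{B}_q)$. Then $\cat{M}$ has a section $\cat{S}$ such that:
\begin{enumerate}[(a)]
\item $\cat{S}$ is not pointed, its M\"uger centre is $\svec$, and its only fusion subcategories are $\Vect$, $\svec$ and $\cat{S}$;
\item some group of braided autoequivalences of $\cat{S}$ has $\PSL_2(q)$ as a quotient;
\item $\dim\cat{S}\le2\,\iota(\cat{M},\cat{B}_q)$.
\end{enumerate}
\end{thma}

We know of no category satisfying (a) and (b), but we cannot rule one out. The exponential bound for completely arbitrary extensions therefore remains open. Without any hypothesis on the extension we prove the following weaker bound, which already shows that M\"uger's bound can be off by a power.

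\begin{thma}\label{C}
Let $q\ge13$. Every non-degenerate extension of $\cat{B}_q$ has index at least $q$. Moreover, there is a braided fusion category $\cat{D}_q$ with the same M\"uger centre and with $\dim\cat{D}_q\ge q\dim\cat{Z}_2(\cat{D}_q)$ that embeds in no non-degenerate category smaller than $\cat{Z}(\cat{D}_q)$.
\end{thma}

The examples above rely on a transparent fermion. For Tannakian M\"uger centres the obstruction lies in $H^4(G,\C^\times)$, and symmetry extension \cite{WWW,Ta} bounds the least index in terms of $G$. No such bound is polynomial.

\begin{thma}\label{D}
There is a constant $c>0$ such that, for every odd prime $p$ and all large $k$, some weakly group-theoretical braided fusion category with M\"uger centre $\Rep((\Z/p)^k)$ has no non-degenerate weakly group-theoretical extension of index less than $p^{ck^{4/3}}$.
\end{thma}

The obstruction we use for $\cat{B}_q$ is the degree three obstruction to extending a group action to a minimal extension, studied in \cite{GV,BB}. Our method shrinks an arbitrary extension without losing this obstruction. It is an equivariant form of passing to the core \cite{DGNO} and splitting off simple factors \cite{DNO}, alternated with passing to minimal group extensions in the manner of Feit and Tits \cite{FT}. What remains is then too small to carry an action of $\SL_2(q)$.

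Section \ref{prelim} collects the categorical operations and the group theory that we need. Section \ref{main} constructs $\cat{B}_q$ and proves Theorems \ref{A}, \ref{B} and \ref{C}. Section \ref{tann} proves Theorem \ref{D}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We work over $\C$. Throughout, $\dim$ means Frobenius--Perron dimension, and subcategories are fusion subcategories. We write $\cat{K}'$ for the centraliser of $\cat{K}$, $\cat{K}\vee\cat{L}$ for the join, and $\cat{K}_\ad$ for the subcategory generated by the objects $X\otimes X^*$ with $X\in\cat{K}$ simple.

\subsubsection{Centralisers}
We use the following facts from \cite[Sections 2 and 3]{DGNO}. For subcategories $\cat{K},\cat{L}$ of a braided fusion category $\cat{D}$,
\begin{align}
\dim\cat{K}\cdot\dim\cat{K}'&=\dim\cat{D}\cdot\dim(\cat{K}\cap\cat{Z}_2(\cat{D})),\label{cent}\\
\dim\cat{K}\cdot\dim\cat{L}&=\dim(\cat{K}\vee\cat{L})\cdot\dim(\cat{K}\cap\cat{L}).\label{join}
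\end{align}
If $\cat{K}$ is non-degenerate, then $\cat{D}\simeq\cat{K}\boxtimes\cat{K}'$. If $\cat{D}$ is non-degenerate, then $\cat{K}''=\cat{K}$. If the double braiding of simple objects $X$ and $Y$ is a scalar, then $Y$ centralises $X\otimes X^*$. A symmetric fusion category has a unique maximal Tannakian subcategory, which has index at most $2$.

A category is \emph{slightly degenerate} if its M\"uger centre is $\svec=\gf$, where $f$ is the odd line. In such a category $f\otimes X\not\cong X$ for every simple $X$. A pointed one is the product of $\gf$ with a non-degenerate category \cite[Proposition 2.6]{ENO1}. Every slightly degenerate category has a minimal extension \cite{JFR}.

Sections of weakly group-theoretical categories are weakly group-theoretical \cite[Proposition 4.1]{ENO1}. The \emph{core} of a braided fusion category is the de-equivariantisation of $\cat{T}'$ by a maximal Tannakian subcategory $\cat{T}$. By Natale's theorem \cite[Theorem 1.1]{Na}, the core of a weakly group-theoretical braided fusion category is pointed, or is the product of a pointed category with an Ising category.

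\subsubsection{Group Actions}
Groups are finite and act by braided autoequivalences. The isomorphism classes of actions of $G$ on $\cat{A}$ that lift a given homomorphism $G\to\Aut^{\mathrm{br}}(\cat{A})$ form, if there are any, a torsor over $H^2(G,\Aut_\otimes(\mathrm{id}_{\cat{A}}))$ \cite[Theorem 5.5]{Ga}. We write $\rho_x$ for the twist of an action $\rho$ by a class $x$. The group $\Aut_\otimes(\mathrm{id}_{\cat{A}})$ is dual to the universal grading group, so it is trivial if $\cat{A}_\ad=\cat{A}$.

If $\cat{A}$ is pointed, with group $X$ and quadratic form $Q$, then $\Aut^{\mathrm{br}}(\cat{A})=O(X,Q)$ and $\Aut_\otimes(\mathrm{id}_{\cat{A}})=\Hom(X,\C^\times)$.

\subsection{Condensation}
Let $R$ be a connected \'etale algebra in a non-degenerate category $\cat{M}$. The category $\cat{M}_R^0$ of local modules is non-degenerate, of dimension $\dim\cat{M}/(\dim R)^2$ \cite[Section 3]{DMNO}.

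\begin{lem}\label{cond}
Let $\Gamma$ act on $\cat{M}$, and let $R$ be $\Gamma$-equivariant. Let $\cat{N}\subset\cat{M}$ be an invariant subcategory that centralises $R$, and suppose that no non-trivial simple object of $\cat{N}$ occurs in $R$. Then $\Gamma$ acts on $\cat{M}_R^0$, and $X\mapsto X\otimes R$ is an equivariant braided embedding $\cat{N}\to\cat{M}_R^0$.
\end{lem}
\begin{proof}
The action and the equivariance of the functor come from transport of structure. Free modules on objects that centralise $R$ are local. Finally, for $X,Y\in\cat{N}$,
$$\Hom_R(X\otimes R,Y\otimes R)=\Hom(Y^*\otimes X,R)=\Hom(Y^*\otimes X,\mathbf{1}).\qedhere$$
\end{proof}

For a braided fusion category $\cat{S}$, the object $R_{\cat{S}}=\bigoplus_X X\boxtimes X^*$ is canonically a connected \'etale algebra in $\cat{S}\boxtimes\cat{S}^\rev$, of dimension $\dim\cat{S}$ \cite[Section 3]{DNO}. For non-degenerate $\cat{M}\supset\cat{S}$ and $\cat{K}\supset\cat{S}^\rev$, put
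$$
\cat{M}\odot_{\cat{S}}\cat{K}=(\cat{M}\boxtimes\cat{K})^0_{R_{\cat{S}}}.
$$
For $\cat{S}=\svec$ this operation makes the minimal extensions of $\svec$ into a group \cite{LKW,DNO}.

\begin{lem}\label{cancel}
The category $\cat{M}\odot_{\cat{S}}\cat{K}$ has dimension $\dim\cat{M}\dim\cat{K}/(\dim\cat{S})^2$ and contains the centraliser $\cat{S}'$ of $\cat{S}$ in $\cat{M}$. Suppose that $\Gamma$ acts on $\cat{M}$, preserving $\cat{S}$, and that the action on $\cat{S}$ is isomorphic to the trivial one. Then $\Gamma$ acts on $\cat{M}\odot_{\cat{S}}\cat{K}$, and the embedding of $\cat{S}'$ is equivariant.
\end{lem}
\begin{proof}
Let $\Gamma$ act trivially on $\cat{K}$. The trivialisation of the action on $\cat{S}$ makes $R_{\cat{S}}$ equivariant. The only simple summand of $R_{\cat{S}}$ of the form $X\boxtimes\mathbf{1}$ is the unit, so Lemma \ref{cond} applies to $\cat{S}'\boxtimes\mathbf{1}$.
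\end{proof}

\subsection{Extensions of $\SL_2(q)$}
In this subsection and in Section \ref{main}, $q\equiv5\pmod8$ is prime and $G=\SL_2(q)$. The group $G$ is perfect and has trivial Schur multiplier, and its proper normal subgroups are central.

\begin{lem}\label{degree}
Let $H\le\mathrm{GL}_n(k)$ be a finite group with quotient $\PSL_2(q)$. If $k=\C$, then $n\ge(q-1)/2$. If $k=\F_2$, then $n\ge q-1$.
\end{lem}
\begin{proof}
We may assume $n<q$. Let $P$ be a Sylow $q$-subgroup of $H$, and let $U\cong\Z/q$ be its image in $\PSL_2(q)$. By the Frattini argument, some $t\in N_H(P)$ acts on $U$ as a generator of the squares in $\F_q^\times$.

The irreducible representations of $P$ over $\bar k$ have $q$-power degree. Hence $\bar k^n$ is a sum of characters of $P$, the group $P$ is abelian, and the set $Y$ of these characters generates the dual group $\widehat P$. Note that $|Y|\le n$.

Let $\Lambda$ be the abelian group of automorphisms of $\widehat P$ generated by $t$ and, if $k=\F_2$, also by $\chi\mapsto\chi^2$. It preserves $Y$. It acts on $\widehat U\subset\widehat P$ through a homomorphism $a\colon\Lambda\to\F_q^\times$. The image of $a$ has order $(q-1)/2$ if $k=\C$. It has order $q-1$ if $k=\F_2$, because $2$ is not a square modulo $q$.

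Since $Y$ generates $\widehat P$, the simple $\Lambda$-module $\widehat U$ is a composition factor of the submodule generated by some $\chi\in Y$. The stabiliser of $\chi$ acts trivially on that submodule, so it lies in $\ker a$. The orbit of $\chi$ therefore has at least $|a(\Lambda)|$ elements.
\end{proof}

\begin{df}
A surjection $\pi\colon\Gamma\to G$ is \emph{essential} if no proper subgroup of $\Gamma$ maps onto $G$.
\end{df}

\begin{lem}\label{small}
Let $\pi\colon\Gamma\to G$ be essential, with kernel $N$.
\begin{enumerate}[(a)]
\item $\Gamma$ is perfect, and every non-trivial quotient of $\Gamma$ has quotient $\PSL_2(q)$.
\item Every action of $\Gamma$ on a set with fewer than $q$ elements is trivial. So is every action by automorphisms on a $2$-group of order less than $2^{q-1}$.
\item If $|N|<2^{q-1}$, then $|N|$ is odd. In that case $\pi^*$ is an isomorphism on cohomology with coefficients in any $\F_2G$-module, and $H^2(\Gamma,\F_2)=0$.
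\end{enumerate}
\end{lem}
\begin{proof}
The commutator subgroup of $\Gamma$ maps onto $G$, so it is $\Gamma$. A proper normal subgroup does not map onto $G$, so it maps into the centre. This proves (a).

For sets, (b) follows because the order of any non-trivial quotient of $\Gamma$ is divisible by $q$. A $2$-group as in (b) has an invariant series whose factors are $\F_2\Gamma$-modules of dimension less than $q-1$. These are trivial by (a) and Lemma \ref{degree}. So $\Gamma$ acts through a $2$-group, and hence trivially.

For (c), note that $N$ lies in every maximal subgroup of $\Gamma$, so it is nilpotent. Write $N=N_2\times N_{\mathrm{odd}}$. By (b), $N_2$ is central in $\Gamma$. Then $\Gamma/N_{\mathrm{odd}}$ is a perfect central extension of $G$ by $N_2$, so $N_2=1$. The claims about cohomology follow, as $H^2(G,\F_2)=0$.
\end{proof}

\section{The Drinfeld Centre as a Smallest Extension}\label{main}
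We first construct $\cat{B}_q$. We then turn any extension of it into an equivariant object, which we call an envelope, and shrink this envelope as far as possible. A shrunken envelope that is too small either contains the category $\cat{S}$ of Theorem \ref{B} or contradicts the construction.

\subsection{The Category $\cat{B}_q$}
Let $\Omega=\mathbb{P}^1(\F_q)$, and let $V=\F_2^\Omega$ be the group of subsets of $\Omega$. Let $\cat{P}$ be the Deligne product of copies of the semion category indexed by $\Omega$. This is the non-degenerate pointed category with group $V$, quadratic form $Q(v)=i^{|v|}$ and bilinear form $(-1)^{|v\cap w|}$. The group $G$ acts on $\cat{P}$ by permuting the factors. Call this action $\rho$.

Let $f=\Omega\in V$. Since $q+1\equiv2\pmod4$, we have $Q(f)=-1$. The centraliser $\cat{A}$ of $f$ corresponds to the subgroup $V_0$ of even subsets. It has dimension $2^q$ and M\"uger centre $\gf\simeq\svec$, and $\cat{P}$ is a minimal extension of it.

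The bilinear form identifies the restriction map $\Aut_\otimes(\mathrm{id}_{\cat{P}})\to\Aut_\otimes(\mathrm{id}_{\cat{A}})$ with the quotient map in
$$
0\to\gf\to V\to V/\gf\to0.
$$
Let $\delta\colon H^2(G,V/\gf)\to H^3(G,\F_2)$ be the connecting homomorphism.

\begin{lem}\label{class}
There is a class $x\in H^2(G,V/\gf)$ with $\delta x\ne0$.
\end{lem}
\begin{proof}
A Sylow $2$-subgroup of $G$ is the quaternion group $Q_8$. The group $H^3(Q_8,\F_2)$ has order two and is generated by a product of classes of degree one. Products of such classes vanish in $H^*(\Z/4,\F_2)$, so the generator restricts to zero on every proper subgroup of $Q_8$. It is also fixed by every automorphism of $Q_8$. It is therefore a stable class, and so it is the restriction of a non-zero class $\alpha\in H^3(G,\F_2)$.

The stabiliser $B$ of a point of $\Omega$ has order $q(q-1)$, and its Sylow $2$-subgroup is $\Z/4$. Hence $\alpha|_B=0$. By Shapiro's lemma, the map $H^3(G,\gf)\to H^3(G,V)$ is restriction to $B$. So $\alpha$ lies in the image of $\delta$.
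\end{proof}

\begin{df}
Fix $x$ as in Lemma \ref{class}, and let $\tau=(\rho|_{\cat{A}})_x$. We define $\cat{B}_q$ to be the equivariantisation $\cat{A}^G$ for the action $\tau$.
\end{df}

The category $\cat{B}_q$ is weakly group-theoretical and has dimension $2^q|G|$. Its M\"uger centre is $\gf^G$ \cite[Proposition 4.30]{DGNO}. This is $\Rep(G)\boxtimes\svec$, because $H^2(G,\F_2)=0$. In particular,
$$
\iota(\cat{Z}(\cat{B}_q),\cat{B}_q)=2^{q-1}.
$$

\begin{lem}\label{obst}
Let $\pi\colon\Gamma\to G$ be essential, with kernel of odd order. Then $\pi^*\tau$ does not extend to an action of $\Gamma$ on any minimal extension of $\cat{A}$.
\end{lem}
\begin{proof}
Suppose that it extends to a minimal extension $\cat{M}$. We first reduce to the case $\cat{M}=\cat{P}$. Write $\cat{A}=\cat{A}_1\boxtimes\gf$ with $\cat{A}_1$ non-degenerate. Then $\cat{M}=\cat{A}_1\boxtimes\cat{K}_0$ and $\cat{P}=\cat{A}_1\boxtimes\cat{K}_1$ for minimal extensions $\cat{K}_0,\cat{K}_1$ of $\gf$. Choose a minimal extension $\cat{K}$ of $\gf$ with $\cat{K}_0\odot_{\gf}\cat{K}\simeq\cat{K}_1$. Then $\cat{M}\odot_{\gf}\cat{K}\simeq\cat{P}$ as extensions of $\cat{A}$.

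Since $H^2(\Gamma,\F_2)=H^2(G,\F_2)=0$, the action of $\Gamma$ on $\gf$ is isomorphic to the trivial one. Lemma \ref{cancel} now gives an action $\sigma$ of $\Gamma$ on $\cat{P}$ with $\sigma|_{\cat{A}}\cong\pi^*\tau$.

An isometry of $V$ that fixes $V_0$ pointwise moves each vector by an element of $V_0^\perp=\gf$. Such isometries form a group of order at most two, which is normal, and hence central, in the stabiliser of $V_0$. The homomorphisms $\Gamma\to O(V,Q)$ underlying $\sigma$ and $\pi^*\rho$ thus differ by a homomorphism $\Gamma\to\Z/2$. They are equal, since $\Gamma$ is perfect.

It follows that $\sigma\cong(\pi^*\rho)_y$ for some $y\in H^2(\Gamma,V)$. Restricting to $\cat{A}$ and using the torsor property, we see that $y$ maps to $\pi^*x$ in $H^2(\Gamma,V/\gf)$. Hence $\pi^*\delta x=0$. But $\pi^*$ is injective and $\delta x\neq0$, a contradiction.
\end{proof}

\subsection{Envelopes}

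\begin{df}
An \emph{envelope} consists of a surjection $\pi\colon\Gamma\to G$, a non-degenerate category $\cat{N}$ with an action of $\Gamma$, and a braided embedding $\cat{A}\subset\cat{N}$ that is equivariant for $\pi^*\tau$. Its \emph{complement} $\cat{D}$ is the centraliser of $\cat{A}$ in $\cat{N}$. Its \emph{size} is
$$
s=|\ker\pi|\cdot\dim\cat{D}/2.
$$
\end{df}

The complement is invariant and has dimension $\dim\cat{N}/2^q$. Its M\"uger centre is $\cat{D}\cap\cat{A}=\gf$.

\begin{df}\label{reduced}
An envelope is \emph{reduced} if:
\begin{enumerate}[(i)]
\item $\pi$ is essential;
\item $\cat{D}$ has no non-trivial invariant Tannakian subcategory;
\item $\cat{D}$ has no non-trivial invariant non-degenerate subcategory;
\item $\cat{D}$ has no invariant subcategory $\cat{S}=\cat{S}_\ad$ with M\"uger centre $\gf$ for which $\Gamma\to\Aut^{\mathrm{br}}(\cat{S})$ is trivial.
\end{enumerate}
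\end{df}

\begin{lem}\label{reduce}
Let $\cat{M}\supset\cat{B}_q$ be non-degenerate. Then there is a reduced envelope of size at most $\iota(\cat{M},\cat{B}_q)$ whose complement is a section of $\cat{M}$.
\end{lem}
\begin{proof}
De-equivariantise the centraliser of $\Rep(G)$ in $\cat{M}$. The result is non-degenerate of dimension $\dim\cat{M}/|G|^2$, carries an action of $G$, and contains $(\cat{B}_q)_G=\cat{A}$ equivariantly \cite[Section 4]{DGNO}. This is an envelope with $\Gamma=G$ and size $\iota(\cat{M},\cat{B}_q)$. Its complement is a section of $\cat{M}$.

For each condition in Definition \ref{reduced}, we give a move that applies when the condition fails. No move increases the size, and each replaces the complement by a section of itself.

(i) Replace $\Gamma$ by a proper subgroup that maps onto $G$.

(ii) Let $\cat{T}\simeq\Rep(H)$ be a non-trivial invariant Tannakian subcategory of $\cat{D}$, with regular algebra $R$. The isomorphism class of the algebra $R$ is invariant, and $\Aut(R)\cong H$. The pairs consisting of $\gamma\in\Gamma$ and an algebra isomorphism $\gamma(R)\to R$ form an extension $\widetilde\Gamma$ of $\Gamma$ by $H$, and $R$ is $\widetilde\Gamma$-equivariant.

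The intersection $\cat{A}\cap\cat{T}$ is a Tannakian subcategory of $\gf$, so it is trivial. By Lemma \ref{cond}, $\cat{N}_R^0$ is an envelope for $\widetilde\Gamma$. Its complement contains $(\cat{T}'\cap\cat{D})_H$. Both have dimension $\dim\cat{D}/|H|^2$, by \eqref{cent}, so they are equal. The size is divided by $|H|$.

(iii) If $\cat{L}\subset\cat{D}$ is non-trivial, invariant and non-degenerate, replace $\cat{N}=\cat{L}\boxtimes\cat{L}'$ by $\cat{L}'$. The new complement is $\cat{L}'\cap\cat{D}$.

(iv) Let $\cat{S}$ be a subcategory as in (iv). As $\Aut_\otimes(\mathrm{id}_{\cat{S}})$ is trivial, the action on $\cat{S}$ is isomorphic to the trivial one. Choose a minimal extension $\cat{K}$ of $\cat{S}^\rev$. By Lemma \ref{cancel}, $\cat{N}\odot_{\cat{S}}\cat{K}$ is an envelope for $\Gamma$, of dimension $2\dim\cat{N}/\dim\cat{S}$. Its complement contains $\cat{S}'\cap\cat{D}$. Both have dimension $2\dim\cat{D}/\dim\cat{S}$, so they are equal. Here $\dim\cat{S}\ge4$, because $\cat{S}\ne\gf$ and $f$ fixes no simple object.

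Each of the moves (ii)--(iv) divides $\dim\cat{D}$ by at least $2$. Move (i) leaves $\cat{D}$ unchanged and decreases $|\Gamma|$. So the process terminates.
\end{proof}

\subsection{Small Reduced Envelopes}
Throughout this subsection we fix a reduced envelope of size $s<2^{q-1}$. By condition (ii), an invariant symmetric subcategory of $\cat{D}$ has dimension at most $2$. If it contains $f$, it is therefore $\gf$.

\begin{lem}\label{nontriv}
We have $\cat{D}\ne\gf$.
\end{lem}
\begin{proof}
The kernel of $\pi$ has order at most $s$, so it has odd order by Lemma \ref{small}(c). If $\cat{D}=\gf$, then $\cat{N}$ is a minimal extension of $\cat{A}$. This contradicts Lemma \ref{obst}.
\end{proof}

\begin{lem}\label{pointed}
The only invertible objects of $\cat{D}$ are $\mathbf{1}$ and $f$.
\end{lem}
\begin{proof}
Let $X$ be the group of invertible objects. The M\"uger centre of the pointed part of $\cat{D}$ is invariant and symmetric, and contains $f$, so it is $\gf$. The elements of odd order in $X$ then span an invariant non-degenerate subcategory. By condition (iii), $X$ is a $2$-group.

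Since $|X/\gf|\le s$, Lemma \ref{small}(b) shows that $\Gamma$ acts trivially on $X/\gf$. It then acts on $X$ through a $2$-group, and so trivially. The pointed part of $\cat{D}$ is the product of $\gf$ with a non-degenerate category. We have just seen that this factor is invariant, so it is trivial by (iii).
\end{proof}

Call a subcategory of $\cat{D}$ an \emph{atom} if it is minimal among those that strictly contain $\gf$. Atoms exist by Lemma \ref{nontriv}, and they are not pointed by Lemma \ref{pointed}.

\begin{lem}\label{atoms}
Every atom $\cat{S}$ is invariant, has M\"uger centre $\gf$, and satisfies $\cat{S}_\ad=\cat{S}$.
\end{lem}
\begin{proof}
For simple $X$, the object $f$ does not occur in $X\otimes X^*$, because $f\otimes X\not\cong X$. An atom $\cat{S}$ is not pointed, so $\cat{S}_\ad\not\subset\gf$. By minimality,
\begin{equation}\label{adf}
\cat{S}=\cat{S}_\ad\vee\gf.
\end{equation}

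Let $\cat{S}_1\ne\cat{S}_2$ be atoms, and let $X\in\cat{S}_1$ and $Y\in\cat{S}_2$ be simple. Since $\cat{S}_1\cap\cat{S}_2=\gf$, the space
$$\mathrm{End}(X\otimes Y)\cong\Hom(X^*\otimes X,Y\otimes Y^*)$$
is one-dimensional. The double braiding of $X$ and $Y$ is thus a scalar, and $Y$ centralises $X\otimes X^*$. By \eqref{adf}, distinct atoms centralise each other.

The M\"uger centre of an atom is either $\gf$ or the atom itself. The symmetric atoms, together with $f$, generate an invariant symmetric subcategory. This must be $\gf$, so there are no symmetric atoms.

It follows that an atom meets the join of the other atoms in exactly $\gf$. Every atom has dimension at least $4$. By \eqref{join}, the join of $j$ atoms has dimension at least $2^{j+1}$, so $2^j\le s$. There are therefore fewer than $q$ atoms, and each is invariant by Lemma \ref{small}(b).

Finally, suppose that $f\notin\cat{S}_\ad$. By \eqref{adf}, the M\"uger centre of $\cat{S}_\ad$ lies in $\gf\cap\cat{S}_\ad=\Vect$. Then $\cat{S}_\ad$ is non-trivial, invariant and non-degenerate, which contradicts (iii). So $f\in\cat{S}_\ad$, and $\cat{S}_\ad=\cat{S}$.
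\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{B}]
The hypothesis says that $\iota(\cat{M},\cat{B}_q)<2^{q-1}$. Take a reduced envelope as in Lemma \ref{reduce}, and let $\cat{S}$ be an atom of its complement. Then $\cat{S}$ is a section of $\cat{M}$, and $\dim\cat{S}\le2s$. This gives (c).

By Lemma \ref{atoms} and condition (iv), the homomorphism $\Gamma\to\Aut^{\mathrm{br}}(\cat{S})$ is non-trivial. Lemma \ref{small}(a) gives (b).

For (a) it remains to list the subcategories. Those that contain $f$ are $\gf$ and $\cat{S}$, by minimality. Suppose that $\cat{L}$ is non-trivial and does not contain $f$. Then $\cat{L}\vee\gf=\cat{S}$, so every simple object of $\cat{S}$ is $Y$ or $f\otimes Y$ for some $Y\in\cat{L}$. Hence $\cat{S}=\cat{S}_\ad\subset\cat{L}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\cat{M}\supset\cat{B}_q$ is non-degenerate, weakly group-theoretical and smaller than $\cat{Z}(\cat{B}_q)$. The section $\cat{S}$ of Theorem \ref{B} is weakly group-theoretical. It has no non-trivial Tannakian subcategory, so it is its own core. By Natale's theorem it is either pointed or contains an Ising category. Both possibilities contradict (a).
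\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For the first claim we may assume that the index is less than $2^{q-1}$. Let $\Gamma$ and $\cat{S}$ be as in the proof of Theorem \ref{B}. It suffices to show that $\dim\cat{S}\ge2q$.

Tensoring with $f$ groups the simple objects of $\cat{S}$ into pairs. If $\Gamma$ permutes these pairs non-trivially, there are at least $q$ of them, and we are done. Otherwise $\Gamma$ acts on the simple objects through a $2$-group, and so fixes them all.

In that case each $\gamma\in\Gamma$ is represented by a tensor structure on the identity functor. This structure is a family of automorphisms of the spaces $\Hom(X\otimes Y,Z)$ for simple $X,Y,Z$, each determined by $\gamma$ up to a scalar. We obtain projective representations of $\Gamma$ on these spaces. If they were all trivial, the image of $\Gamma$ in $\Aut^{\mathrm{br}}(\cat{S})$ would be abelian, and hence trivial. So one of them is non-trivial, of dimension $n$ say. Lemma \ref{degree}, applied to the preimage in $\SL_n(\C)$, gives $n\ge(q-1)/2$. Since $n\le\dim X$, we get $\dim\cat{S}\ge n^2\ge2q$.

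For the second claim, choose a non-degenerate $\cat{M}\supset\cat{B}_q$ of least dimension. This is possible because only finitely many fusion rings have dimension below a given bound. Let $\cat{D}_q$ be the centraliser of $\cat{B}_q$ in $\cat{M}$. Its M\"uger centre is that of $\cat{B}_q$, and $\dim\cat{D}_q\ge q\dim\cat{Z}_2(\cat{D}_q)$ by the first claim.

Let $\cat{K}\supset\cat{D}_q$ be non-degenerate. By Lemma \ref{cancel}, $\cat{M}\odot_{\cat{D}_q}\cat{K}^\rev$ contains $\cat{D}_q'=\cat{B}_q$ and has dimension $\dim\cat{M}\dim\cat{K}/(\dim\cat{D}_q)^2$. By the choice of $\cat{M}$, we conclude that $\dim\cat{K}\ge(\dim\cat{D}_q)^2$.
\end{proof}

\section{Tannakian M\"uger Centres}\label{tann}
We now prove Theorem \ref{D} by counting obstruction classes. From here on $p$ is an odd prime and $G=(\Z/p)^k$.

\subsection{The Obstruction Class}
An action of a group $\Gamma$ on a non-degenerate category $\cat{A}$ has an obstruction $O_4(\cat{A})\in H^4(\Gamma,\C^\times)$. It vanishes exactly when the action comes from a faithfully graded braided $\Gamma$-crossed extension of $\cat{A}$ \cite[Theorems 7.12 and 8.9]{ENO2}. It is natural in $\Gamma$ and additive under Deligne products, and its order divides $(\dim\cat{A})^4$ \cite[Theorem 8.16]{ENO2}.

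Consider the pointed category of the hyperbolic plane $\F_p^2$, with the trivial action of $G$ twisted by $(u,v)\in H^2(G,\F_p^2)$. Its obstruction is $u\cup v$, up to sign, under an embedding $\F_p\subset\C^\times$ \cite[Section 8.7]{ENO2}. Taking Deligne products, we see that every class $o$ in the image of $\Lambda^4H^1(G,\F_p)$ is the obstruction of an action on some non-degenerate pointed category $\cat{A}_o$. There are $p^{\binom k4}$ such classes, as one sees by evaluating on the $4$-tori given by four basis vectors of $G$.

The category $\cat{B}_o=\cat{A}_o^G$ is weakly group-theoretical and has M\"uger centre $\Rep(G)$.

\begin{lem}\label{sylow}
Suppose that $\cat{B}_o$ has a non-degenerate weakly group-theoretical extension of index at most $p^m$, and put $n=k+m$. Then there are a group $P$ of order dividing $p^n$, a surjection $\pi\colon P\to G$, and an action of $P$ on a non-degenerate pointed category $\cat{X}$ of dimension dividing $p^n$, such that $\pi^*o=-O_4(\cat{X})$.
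\end{lem}
\begin{proof}
Let $\cat{M}$ be the extension, $\iota$ its index, and $\cat{C}$ the centraliser of $\cat{B}_o$. Choose a maximal Tannakian subcategory $\cat{T}\simeq\Rep(\Gamma)$ of $\cat{C}$. It contains $\cat{Z}_2(\cat{C})=\Rep(G)$, so there is a surjection $\pi\colon\Gamma\to G$.

The de-equivariantisation $\cat{M}_\Gamma$ is a faithfully graded braided $\Gamma$-crossed extension of the non-degenerate category $(\cat{T}')_\Gamma$ \cite[Proposition 4.56]{DGNO}. Since $\cat{B}_o\cap\cat{T}=\Rep(G)$, this category contains $(\cat{B}_o\vee\cat{T})_\Gamma=\cat{A}_o$, on which $\Gamma$ acts through $\pi$. It therefore splits equivariantly as $\cat{A}_o\boxtimes\cat{D}$, where $\cat{D}$ is the core of $\cat{C}$. We obtain
$$\pi^*o=-O_4(\cat{D}),\qquad \iota=|\ker\pi|^2\dim\cat{D}.$$

Let $\cat{X}\subset\cat{D}$ be generated by the invertible objects of $p$-power order. By Natale's theorem, $\cat{D}=\cat{X}\boxtimes\cat{X}'$, where $\dim\cat{X}'$ is an integer prime to $p$. Both factors are invariant. Let $P$ be a Sylow $p$-subgroup of $\Gamma$. It maps onto $G$, and $O_4(\cat{X}')$ restricts to zero on $P$. The bounds on $|P|$ and $\dim\cat{X}$ follow from the formula for $\iota$.
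\end{proof}

\subsection{Counting}
Let $P$ have order dividing $p^n$. The spectral sequences of a central series with factors $\Z/p$ give $\dim_{\F_p}H^j(P,\F_p)\le n^j$. It follows that
\begin{equation}\label{cohom}
|H^j(P,Y)|\le|Y|^{n^j},\qquad |H^j(P,\C^\times)|\le p^{n^j}\qquad(j\ge1),
\end{equation}
where $Y$ is any $P$-module of $p$-power order. The first bound comes from a composition series of $Y$. The second follows by induction on $n$: dividing by a central subgroup of order $p$ bounds the exponent by $(n-1)^j+\sum_{a<j}(n-1)^a\le n^j$.

\begin{proof}[Proof of Theorem \ref{D}]
Fix $n\geq k$. We count the data in Lemma \ref{sylow} up to isomorphism. All implied constants are absolute.

Power-commutator presentations show that there are $p^{O(n^3)}$ groups $P$. For each there are at most $p^{kn}$ maps $\pi$.

The category $\cat{X}$ is given by an abelian group $X$ on at most $n$ generators and a quadratic form. The form is determined by $O(n^2)$ roots of unity of order dividing $p^n$. This gives $p^{O(n^3)}$ choices.

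Since $|\mathrm{End}(X)|\le p^{n^2}$, there are at most $p^{n^3}$ homomorphisms $P\to\Aut(X)$. By \eqref{cohom}, each lifts to at most $p^{n^3}$ actions on $\cat{X}$.

These data determine $\pi^*o$. With $N=\ker\pi$, the Lyndon--Hochschild--Serre spectral sequence bounds the order of the kernel of $\pi^*$ on $H^4(G,\C^\times)$ by
$$
|H^2(G,H^1(N,\C^\times))|\cdot|H^1(G,H^2(N,\C^\times))|\cdot|H^3(N,\C^\times)|\le p^{3n^3}.
$$

So there is an absolute constant $C$ such that at most $p^{C(k+m)^3}$ classes $o$ satisfy the hypothesis of Lemma \ref{sylow} for a given integer $m$. Take $m=\lceil ck^{4/3}\rceil$ with $Cc^3<1/24$. For large $k$ we have $C(k+m)^3<\binom k4$. Hence some $\cat{B}_o$ has no non-degenerate weakly group-theoretical extension of index at most $p^m$.
\end{proof}

\end{document}
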